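\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{Decomposing digraphs into paths of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2006 Meszka and Skupie\'n conjectured that, with some exceptions on three and five vertices, the complete multidigraph on $n$ vertices can be decomposed into directed paths of any prescribed lengths that are at most $n-1$ and have the correct sum. We prove this for all sufficiently large $n$ and every edge multiplicity. We show more generally that the same holds for every large regular robust outexpander of linear degree, and for every large regular or almost regular tournament. For almost regular tournaments, the case in which every length is $n-1$ is equivalent to Kelly's conjecture, proved for large tournaments by K\"uhn and Osthus.
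\end{abstract}

\maketitle

\section{Introduction}

Many problems in graph theory and design theory ask whether the edges of a host graph can be partitioned into copies of given graphs whenever the numbers allow it. For paths in complete multigraphs the answer is known. Tarsi~\cite{Tarsi} settled the case of paths of equal length and conjectured that arbitrary lengths can be prescribed, and this was proved by Bryant~\cite{Bryant}.

This paper concerns the corresponding question for digraphs, in which all paths and cycles are understood to be directed. Let $D$ be a digraph or multidigraph with $n$ vertices and $e(D)$ edges. A list of integers $\ell_1,\dots,\ell_m$ is \emph{admissible} for $D$ if
\[
1\le \ell_i\le n-1 \text{ for all } i \qquad\text{and}\qquad \ell_1+\dots+\ell_m=e(D).
\]
It is \emph{realisable} if the edges of $D$ can be partitioned into paths $P_1,\dots,P_m$, where $P_i$ has $\ell_i$ edges. We call $D$ \emph{arbitrarily decomposable} if every admissible list is realisable, and we use the same terms for undirected graphs. Let $\lambda K_n^*$ be the multidigraph with $\lambda$ edges from each of its $n$ vertices to each other vertex.

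\begin{conjecture}[Meszka, Skupie\'n~\cite{MS1,MS2}]\label{conj:MS}
Every admissible list for $\lambda K_n^*$ is realisable, unless all its entries equal $n-1$ and either $n=3$ and $\lambda$ is odd, or $n=5$ and $\lambda=1$.
\end{conjecture}

When $\lambda=1$ and all entries equal $n-1$, the problem is equivalent to decomposing $K_{n+1}^*$ into Hamilton cycles, which was settled by Tillson~\cite{Tillson}. Meszka and Skupie\'n proved their conjecture for lists with no entry $n-1$~\cite{MS1} and for lists with no entry $n-2$~\cite{MS2}; for $\lambda=1$ they could allow up to five entries $n-2$. We prove it for all lists, provided that $n$ exceeds an absolute constant.

\begin{theorem}\label{thm:complete}
There exists $n_0$ such that $\lambda K_n^*$ is arbitrarily decomposable for all $n\ge n_0$ and all $\lambda\ge1$.
\end{theorem}

The earlier results rest on explicit constructions. Our argument needs no symmetry in the host digraph, and in particular it applies to tournaments, where much less was known. Confirming a conjecture of Kelly, K\"uhn and Osthus~\cite{KO} proved that every large regular tournament decomposes into Hamilton cycles. Equivalently, a large tournament in which the in- and outdegree of each vertex differ by exactly one decomposes into Hamilton paths. Alspach, Mason and Pullman~\cite{AMP} asked for the least number of paths needed to decompose a given tournament. Following work of Lo, Patel, Skokan and Talbot~\cite{LPST}, this number was determined for large tournaments that are regular or of even order by Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite{GGKLO}. We show that in the most balanced tournaments one can prescribe the length of every path.

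\begin{theorem}\label{thm:tournament}
Every sufficiently large tournament in which the in- and outdegree of each vertex differ by at most one is arbitrarily decomposable.
\end{theorem}

For tournaments of even order $n$ the degree condition is also necessary, since a decomposition into $n/2$ Hamilton paths forces all in- and outdegrees to be at most $n/2$.

Both theorems follow from a result on robust outexpanders, which are defined in Section~\ref{se:expanders}. Call $D$ \emph{almost $r$-regular} if for every vertex $v$ the pair $(d^+(v),d^-(v))$ is one of $(r,r)$, $(r,r-1)$ and $(r-1,r)$. We call vertices of the second kind \emph{positive} and vertices of the third kind \emph{negative}. There are equally many of each, and this number is the \emph{excess} $\ex(D)$. Thus $e(D)=rn-\ex(D)$. In any path decomposition some path starts at each positive vertex, so a realisable list has at least $\ex(D)$ entries.

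\begin{theorem}\label{thm:main}
For all $0<\nu\le\tau\le\alpha/3$ and $\beta>0$ there exists $n_0$ such that the following holds. Let $D$ be an almost $r$-regular robust $(\nu,\tau)$-outexpander on $n\ge n_0$ vertices, where $r\ge\alpha n$.
\begin{enumerate}
\item If $\ex(D)\le r$, and in particular if $D$ is regular, then $D$ is arbitrarily decomposable.
\item An admissible list whose entries are all at least $\beta n$ is realisable if and only if it has at least $\ex(D)$ entries.
\end{enumerate}
\end{theorem}

For regular $D$ the closest earlier results are the Hamilton decomposition theorem of~\cite{KO}, which realises the lists that can be split into parts of sum $n$, and the decomposition into $r+1$ paths in~\cite[Theorem~5.2]{GGKLO}. Under the stronger assumption of quasirandomness, exact decompositions are also known into arbitrary $2$-factors~\cite{KS} and, for undirected graphs, into many families of trees~\cite{ABCHPT}.

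\begin{corollary}\label{cor:degree}
For every $\eps>0$ the following hold when the number $n$ of vertices is sufficiently large.
\begin{enumerate}
\item Every almost $r$-regular digraph with $r\ge(1/2+\eps)n$ is arbitrarily decomposable.
\item Every $d$-regular graph with $d$ even and $d\ge(1/2+\eps)n$ is arbitrarily decomposable.
\item Let $d\ge(3/4+\eps)n$ be odd. If a $d$-regular graph is oriented so that the in- and outdegree of each vertex differ by one, then it decomposes into directed paths of length $d$.
\end{enumerate}
\end{corollary}

Disconnected examples show that $1/2$ cannot be reduced in (i) or (ii). Part (iii) is a directed counterpart of Kotzig's problem on decomposing $d$-regular graphs into paths of length $d$; see~\cite{MMPS} and the discussion in~\cite{PY}.

The proof uses the theorem of K\"uhn and Osthus as a black box. As in~\cite{LPST}, we finish by removing some paths, adding a vertex that makes the remainder regular, and taking a Hamilton decomposition. This only produces paths with a common vertex set. To obtain other lengths, we apply it to boundedly many edge-disjoint digraphs on different vertex sets, and we attach to each resulting path an initial segment that was reserved outside its vertex set.

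\subsection{Outline}
Section~\ref{se:prelim} collects the tools we need and ends with an overview of the proof. In Section~\ref{se:split} we show how to split a digraph into expanders with prescribed vertex sets and degrees. In Section~\ref{se:sets} we decide which vertices each path will contain. Section~\ref{se:final} constructs the paths and deduces the results above.

\section{Notation and preliminaries}\label{se:prelim}

\subsection{Notation}
Digraphs have no loops or parallel edges, but may contain both $xy$ and $yx$. For vertex sets $X,Y$, which may overlap, $e_G(X,Y)$ counts the edges $xy$ of $G$ with $x\in X$ and $y\in Y$. The least and the greatest of all in- and outdegrees in $G$ are $\delta^0(G)$ and $\Delta^0(G)$. A statement involving $d^\pm$ is asserted for both signs. We write $1_S$ for the indicator function of $S$, we write $f(S)$ for $\sum_{v\in S}f(v)$, and $a=b\pm c$ means $|a-b|\le c$. Constants in a hierarchy such as $a\ll b\ll c$ are chosen from right to left, each small enough in terms of those already chosen.

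We use Hoeffding's inequality: a sum of $k$ independent random variables, each confined to an interval of length $b$, differs from its mean by at least $t$ with probability at most $2\exp(-2t^2/(kb^2))$. The same bound with $b=1$ holds for the number of elements of a random $k$-subset that lie in a fixed set.

\subsection{Flows and rounding}
The following standard facts can be found in~\cite{Schrijver}. To \emph{round} a real number is to replace it by its floor or its ceiling. A family of sets is \emph{laminar} if any two of its members are nested or disjoint.

\begin{theorem}\label{thm:flows}\leavevmode
\begin{enumerate}
\item Give a network integer capacities, and give its nodes integer supplies $b(v)$ that sum to zero. If the capacity leaving each node set $T$ is at least $b(T)$, then there is an integer flow with net outflow $b(v)$ at every node $v$.
\item If a real antisymmetric matrix has integer row sums, then its entries can be rounded so that it stays antisymmetric and keeps its row sums.
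\item Let $\mathcal L_1,\mathcal L_2$ be laminar families on a finite set $\Omega$. The values of any function $z\colon\Omega\to\mathbb R$ can be rounded so that the new sum over each $S\in\mathcal L_1\cup\mathcal L_2$ is a rounding of $z(S)$.
\end{enumerate}
\end{theorem}

The next lemma will assign endvertices to our paths.

\begin{lemma}\label{lem:assign}
Let $H$ be a bipartite graph with classes $V$ and $J$, let $\delta>0$ and $j\in\mathbb N$, and let $t\colon V\to\mathbb Z_{\ge0}$ satisfy $t(V)=T:=j|J|$. Suppose that
\begin{enumerate}
\item each $v\in V$ has at least $\delta|J|+t(v)$ neighbours;
\item if $X\subseteq V$ and $t(X)\ge(1-\delta)T$, then each element of $J$ has at least $j$ neighbours in $X$;
\item if $X\subseteq V$ and $Y\subseteq J$ satisfy $t(X)\ge\delta T$ and $|Y|\ge\delta|J|$, then $e_H(X,Y)\ge T$.
\end{enumerate}
Then $H$ has a subgraph in which each $v\in V$ has degree $t(v)$ and each element of $J$ has degree $j$.
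\end{lemma}

\begin{proof}
By Theorem~\ref{thm:flows}(i), it suffices to check that
$t(X)\le e_H(X,Y)+j|J\setminus Y|$
for all $X\subseteq V$ and $Y\subseteq J$. If $|J\setminus Y|\le\delta|J|$, this follows from (i). Otherwise we may assume that $t(X)>j|J\setminus Y|>\delta T$. If $|Y|\ge\delta|J|$, we use (iii). In the remaining case $t(X)>(1-\delta)T$, so (ii) gives $e_H(X,Y)\ge j|Y|$, and the right-hand side is at least $T$.
\end{proof}

\subsection{Robust expanders}\label{se:expanders}
Let $G$ be a digraph on $n$ vertices. For $S\subseteq V(G)$, let $RN_\nu(S)$ be the set of vertices with at least $\nu n$ inneighbours in $S$. Then $G$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$. We quote three results about such digraphs.

\begin{lemma}[{\cite[Lemma~13.1]{KO}}]\label{lem:38}
Let $1/n\ll\nu\ll\tau\ll\eps$. An oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge(3/8+\eps)n$ is a robust $(\nu,\tau)$-outexpander.
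\end{lemma}

\begin{theorem}[{\cite[Corollary~6.9]{KLOS}}]\label{thm:connected}
Let $1/n\ll\nu\ll\tau\ll\delta$, and let $G$ be a robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0(G)\ge\delta n$. For any distinct vertices $x,y$ there is a Hamilton path from $x$ to $y$.
\end{theorem}

\begin{theorem}[{K\"uhn, Osthus~\cite[Theorem~1.2]{KO}}]\label{thm:KO}
For every $\delta>0$ there exists $\tau>0$ such that for every $\nu>0$ the following holds for all sufficiently large $n$. If an $r$-regular digraph on $n$ vertices with $r\ge\delta n$ is a robust $(\nu,\tau)$-outexpander, then it decomposes into Hamilton cycles.
\end{theorem}

It is convenient to work with a version of expansion that has a single parameter.

\begin{definition}
A digraph $G$ on $n\ge2$ vertices is \emph{$\kappa$-expanding} if
\[
e_G(X,Y)\ge\kappa n\min\{|X|,|Y|\}
\]
for all $X,Y\subseteq V(G)$ with $|X|+|Y|=n$.
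\end{definition}

For such $X,Y$ and $j=\min\{|X|,|Y|\}$, the larger of the two sets omits only $j$ vertices. So in every digraph
\begin{equation}\label{eq:small}
e_G(X,Y)\ge j\,(\delta^0(G)-j).
\end{equation}

\begin{proposition}\label{pr:basic}
Let $G$ be a digraph on $n\ge2$ vertices. If $G$ is a robust $(\nu,\tau)$-outexpander with $\nu\le\tau$ and $\delta^0(G)\ge2\tau n$, then it is $\nu^2$-expanding. If $G$ is $\kappa$-expanding, then the following hold.
\begin{enumerate}
\item We have $\delta^0(G)\ge\kappa n$, and $G$ is a robust $(\kappa\tau/2,\tau)$-outexpander for every $0<\tau\le1/2$.
\item Deleting the edges of a subdigraph $F$ with $\Delta^0(F)\le\kappa n/2$ leaves a $\kappa/2$-expanding digraph.
\item Let $1/n\ll\kappa,p$, and keep each edge of $G$ independently with probability at least $p$. With probability at least $1-e^{-\sqrt n}$, the resulting digraph is $\kappa p/4$-expanding.
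\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $|X|+|Y|=n$ and $j=\min\{|X|,|Y|\}$. In the first statement, \eqref{eq:small} deals with the case $j\le\tau n$. If $j>\tau n$, then $|RN_\nu(X)\cap Y|\ge\nu n$, so $e_G(X,Y)\ge\nu^2n^2$.

The degree bound in (i) is the case $j=1$ of the definition. Let $\nu=\kappa\tau/2$, and suppose that $\tau n\le|X|\le(1-\tau)n$ and $|RN_\nu(X)|<|X|+\nu n$. Then some set $Y$ of size $n-|X|$ has fewer than $\nu n$ vertices in $RN_\nu(X)$. Hence $e_G(X,Y)<2\nu n^2\le\kappa nj$, a contradiction.

Part (ii) holds because $e_F(X,Y)\le j\Delta^0(F)$.

In (iii), Hoeffding's inequality shows that with probability $1-e^{-\Omega(n)}$ all in- and outdegrees are at least $\kappa pn/2$, and then \eqref{eq:small} deals with $j\le\kappa pn/4$. For each of the at most $4^n$ other pairs $(X,Y)$, the probability that fewer than $\kappa pnj/2$ edges from $X$ to $Y$ survive is $e^{-\Omega(n^2)}$.
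\end{proof}

The reduction to Theorem~\ref{thm:KO} in part (ii) below is the one used in~\cite{LPST}.

\begin{corollary}\label{cor:ham}
Let $1/n\ll\kappa$ and let $G$ be a $\kappa$-expanding digraph on $n$ vertices.
\begin{enumerate}
\item For any distinct vertices $x,y$ there is a Hamilton path from $x$ to $y$.
\item Suppose that $S,T\subseteq V(G)$ both have size $s$, and that $d^-_G(v)=s-1_S(v)$ and $d^+_G(v)=s-1_T(v)$ for all $v$. Then $G$ decomposes into $s$ Hamilton paths, one starting at each vertex of $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition~\ref{pr:basic}(i) and Theorem~\ref{thm:connected}. For (ii), add a vertex $z$ with outneighbourhood $S$ and inneighbourhood $T$. The new digraph is $s$-regular, and $s\ge\kappa n$. Let $\tau\le1/2$ be given by Theorem~\ref{thm:KO} for $\delta=\kappa/2$. As $G$ is a robust $(\kappa\tau/4,\tau/2)$-outexpander, the new digraph is a robust $(\kappa\tau/8,\tau)$-outexpander. Decompose it into Hamilton cycles and delete $z$.
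\end{proof}

It is known that robust expansion passes to random vertex subsets; see for example~\cite{GGKLO,DeBiasio}. We need this for many subsets at once, and we prove a suitable version by a sampling argument of the kind used in property testing~\cite{GGR}.

\begin{lemma}\label{lem:inherit}
Let $1/n\ll\eta\ll\kappa\ll\alpha$ and let $D$ be an $\alpha$-expanding digraph on an $n$-element set $V$. There is a family $\mathcal F$ of at most $n^{1/\eta}$ subsets of $V$ such that $D[U]$ is $\kappa$-expanding for every non-empty $U\subseteq V$ satisfying
\begin{equation}\label{eq:typical}
|U\cap F|=|U||F|/n\pm\eta|U|\qquad\text{for all }F\in\mathcal F.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho$ and $k\in\mathbb N$ with $\eta\ll1/k\ll\rho$ and $\kappa\ll\rho\ll\alpha$. For a sequence $\mathbf x\in V^k$, let $Y_{\mathbf x}$ be the set of vertices that are outneighbours of at most $2\rho^2k$ terms of $\mathbf x$. Let $X_{\mathbf x}$ be the set of vertices with at most $\rho n$ outneighbours in $Y_{\mathbf x}$. Let $\mathcal F$ consist of all the sets $N^\pm(v)$, $X_{\mathbf x}$, $Y_{\mathbf x}$ and $Y_{\mathbf x}\cap N^+(v)$.

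Suppose that $U$ satisfies \eqref{eq:typical}, put $u=|U|$, and let $X,Y\subseteq U$ with $|X|+|Y|=u$. Since $\delta^0(D[U])\ge(\alpha-\eta)u$, by \eqref{eq:small} we may assume that $|X|,|Y|\ge\alpha u/2$. Suppose for a contradiction that $e_D(X,Y)<\kappa u^2$.

Choose $\mathbf x\in X^k$ uniformly at random. Call $y\in U$ \emph{bad} if the proportion of its inneighbours among the terms of $\mathbf x$ differs from their proportion in $X$ by more than $\rho^2$. This has probability at most $\rho^2$, so we can fix $\mathbf x$ with at most $\rho^2u$ bad vertices. A vertex of $Y\setminus Y_{\mathbf x}$ is bad or has more than $\rho^2|X|$ inneighbours in $X$, and hence $|Y\setminus Y_{\mathbf x}|\le2\rho^2u$. A vertex of $U\cap Y_{\mathbf x}$ is bad or has at most $3\rho^2|X|$ inneighbours in $X$, and hence $e_D(X,U\cap Y_{\mathbf x})\le4\rho^2u^2$. By \eqref{eq:typical}, each vertex of $X\setminus X_{\mathbf x}$ has at least $\rho u/2$ outneighbours in $U\cap Y_{\mathbf x}$, so $|X\setminus X_{\mathbf x}|\le8\rho u$.

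Using \eqref{eq:typical} again, we obtain $|X_{\mathbf x}|/n\ge|X|/u-9\rho$ and $|Y_{\mathbf x}|/n\ge|Y|/u-9\rho$. So there are $X',Y'\subseteq V$ of size at least $\alpha n/3$ with $|X'|+|Y'|=n$ and $|X'\setminus X_{\mathbf x}|,|Y'\setminus Y_{\mathbf x}|\le10\rho n$. Then $\alpha^2n^2/3\le e_D(X',Y')\le21\rho n^2$, which is impossible.
\end{proof}

\subsection{Overview}
Two short paths can always be obtained by cutting a longer one. We may therefore assume that all the prescribed lengths, except possibly one, are linear in $n$. There are then three steps.

\medskip\noindent
{\bf Step 1 -- choose the vertex sets.}
We arrange almost all the paths into boundedly many groups of equal size $s$. Every path in group $g$ will consist of an initial segment inside a small set $B_g$, followed by a Hamilton path on a set $A_g$. The initial segments account for the differences in length within the group. Their vertex sets, and those of the few ungrouped paths, are chosen so that every vertex lies on exactly the right number of paths (Section~\ref{se:sets}).

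\medskip\noindent
{\bf Step 2 -- remove the initial segments and the ungrouped paths.}
These use a small proportion of the edges at each vertex, so they can be found one at a time.

\medskip\noindent
{\bf Step 3 -- split what is left.}
We divide the remaining edges among the sets $A_g$, so that each part satisfies the hypotheses of Corollary~\ref{cor:ham}(ii) (Section~\ref{se:split}). We cannot control which starting vertex is joined to which final vertex by the resulting Hamilton paths. This does not matter, because all of them have the same length and avoid $B_g$.

\section{Splitting a digraph into expanders}\label{se:split}

The aim of this section is to turn a fractional splitting with approximately the right degrees into a genuine splitting with exactly the right degrees. We first show how two expanders can exchange edges.

\begin{lemma}\label{lem:exchange}
Let $H$ and $H'$ be $\kappa$-expanding digraphs on the same set $U$ of size $u$. Let $f^+,f^-\colon U\to\mathbb Z$ satisfy $f^+(U)=f^-(U)$ and $|f^\pm(v)|\le\kappa u/4$ for all $v$. Then there are $F\subseteq H$ and $F'\subseteq H'$ with $d_F^\pm(v)-d_{F'}^\pm(v)=f^\pm(v)$ for all $v\in U$.
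\end{lemma}

\begin{proof}
Form a network with nodes $v^+$ and $v^-$ for $v\in U$, whose supplies are $f^+(v)$ and $-f^-(v)$ respectively. Add an arc from $x^+$ to $y^-$ for each edge $xy$ of $H$, and an arc from $y^-$ to $x^+$ for each edge $xy$ of $H'$, all of capacity one. An integer flow meeting the supplies gives $F$ and $F'$.

Consider a node set $T=\{x^+:x\in X\}\cup\{z^-:z\in Z\}$, and put $t=\min\{|T|,2u-|T|\}$. The supply of $T$ is at most $\kappa ut/4$, and the capacity leaving it is
\[
e_H(X,U\setminus Z)+e_{H'}(U\setminus X,Z).
\]
Some rounding $j$ of $|T|/2$ satisfies $\min\{j,u-j\}\ge t/4$, and $j$ lies between $|X|$ and $|Z|$. If $|X|\ge|Z|$, then $|X|\ge j$ and $|U\setminus Z|\ge u-j$, so the first term is at least $\kappa ut/4$. Otherwise the same is true of the second term. Now apply Theorem~\ref{thm:flows}(i).
\end{proof}

In the next lemma it is important that $\delta$ need not be small in terms of $N$.

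\begin{lemma}\label{lem:split}
Let $1/n\ll1/N,\delta$ and $\delta\ll\kappa$. Let $G$ be a digraph on $n$ vertices and let $A_1,\dots,A_N\subseteq V(G)$. Suppose that each vertex lies in at least $\kappa N$ of these sets, and that for all $g,h,k\in[N]$ we have $|A_g\cap A_h\cap A_k|\ge\kappa n$ and $G[A_g\cap A_h]$ is $\kappa$-expanding. Suppose we are given reals $p(e,g)$ and integers $d_g^\pm(v)$, for $e\in E(G)$, $v\in V(G)$ and $g\in[N]$, such that
\begin{enumerate}
\item $\sum_gp(e,g)=1$, where $p(e,g)\ge\kappa/N$ if both ends of $e$ lie in $A_g$, and $p(e,g)=0$ otherwise;
\item $d_g^\pm(v)=0$ for $v\notin A_g$, and we have $\sum_gd_g^\pm(v)=d_G^\pm(v)$ and $\sum_vd_g^+(v)=\sum_vd_g^-(v)$;
\item the sum of $p(e,g)$ over the edges leaving $v$ is $d_g^+(v)\pm\delta n/N$, and over the edges entering $v$ it is $d_g^-(v)\pm\delta n/N$.
\end{enumerate}
Then $G$ decomposes into $\kappa^2/(8N)$-expanding digraphs $G_1,\dots,G_N$ with $V(G_g)=A_g$ and $d^\pm_{G_g}(v)=d_g^\pm(v)$ for all $v\in A_g$.
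\end{lemma}

\begin{proof}
Give each edge $e$ a random label, independently of the other edges. For $g\ne h$ such that both ends of $e$ lie in $A_g\cap A_h$, the label is $(g,h)$ with probability $\kappa/(2N^2)$. The label $(g,g)$ has the probability that makes the first coordinate equal to $g$ with probability $p(e,g)$. If both ends of $e$ lie in $A_g$, this is at least $\kappa/(2N)$. Let $H_{gh}$ be the digraph on $A_g\cap A_h$ formed by the edges labelled $(g,h)$, and let $G_g'=\bigcup_hH_{gh}$.

By Proposition~\ref{pr:basic}(iii) and Hoeffding's inequality, we can fix labels for which every $H_{gh}$ is $\kappa^2/(8N^2)$-expanding, every $H_{gg}$ is $\kappa^2/(8N)$-expanding, and the errors
\[
b_g^\pm(v):=d^\pm_{G'_g}(v)-d_g^\pm(v)
\]
have absolute value at most $2\delta n/N$. By (ii), $\sum_gb_g^\pm(v)=0$ and $\sum_vb_g^+(v)=\sum_vb_g^-(v)$. Put $L=5\delta n/(\kappa N^2)$.

\begin{claim}
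There are integers $f^\pm_{gh}(v)=-f^\pm_{hg}(v)$, vanishing unless $v\in A_g\cap A_h$, such that
\[
\sum_hf^\pm_{gh}(v)=b^\pm_g(v),\qquad
\sum_vf^+_{gh}(v)=\sum_vf^-_{gh}(v),\qquad
|f^\pm_{gh}(v)|\le10L/\kappa .
\]
\end{claim}

\begin{proof}[Proof of claim]
Let $N(v)\ge\kappa N$ be the number of sets $A_g$ containing $v$. The numbers $(b_g^\pm(v)-b_h^\pm(v))/N(v)$, for $g,h$ with $v\in A_g\cap A_h$, satisfy the first equation. By Theorem~\ref{thm:flows}(ii) we can round them to integers $f^\pm_{gh}(v)$ that still satisfy it, and these have absolute value at most $L$.

We now arrange the second equation. Call an antisymmetric $N\times N$ matrix with zero row sums a \emph{circulation}. The matrix $\psi$ with entries $\psi_{gh}=\sum_v(f^+_{gh}(v)-f^-_{gh}(v))$ is an integer circulation, and $|\psi_{gh}|\le NK$, where $K=\lceil2nL/N\rceil$. Rounding $\psi/N$ to an integer circulation $\psi^1$ leaves a circulation $\psi-\psi^1$ with entries of absolute value at most $(N-1)K$. Repeating this, we write $\psi=\psi^1+\dots+\psi^N$ as a sum of integer circulations with entries of absolute value at most $K$.

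For distinct $g,h,k$, let $\omega^{ghk}$ be the circulation with entry $1$ in positions $gh$, $hk$ and $kg$, entry $-1$ in the reverse positions, and zeros elsewhere. Then
\[
\psi^k=\sum_{g<h,\ g,h\ne k}\psi^k_{gh}\,\omega^{ghk},
\]
because the difference of the two sides is a circulation that vanishes outside row and column $k$, and is therefore zero. For each $k$ and each term of this sum, write $\psi^k_{gh}$ as a sum of integers $t(v)$, one for each $v\in A_g\cap A_h\cap A_k$, with
$|t(v)|\le K/(\kappa n)+1\le3L/(\kappa N)$.
For each such $v$, subtract $t(v)\omega^{ghk}$ from the matrix $f^+(v)$. These changes preserve the first equation and reduce $\psi$ to zero. Each entry is changed at most $3N$ times, so its final absolute value is at most $L+9L/\kappa\le10L/\kappa$.
\end{proof}

Since $\delta\ll\kappa$, we have $10L/\kappa\le\kappa^3n/(32N^2)$. For each $g<h$ we may therefore apply Lemma~\ref{lem:exchange} to $H_{gh}$, $H_{hg}$ and $f^\pm_{gh}$. Move the resulting edges $F$ from $G_g'$ to $G_h'$, and the edges $F'$ from $G_h'$ to $G_g'$. Altogether the degrees in $G'_g$ decrease by $b_g^\pm(v)$, so the new digraph $G_g$ has the required degrees. It is $\kappa^2/(8N)$-expanding because it still contains $H_{gg}$.
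\end{proof}

\section{Choosing the vertex sets}\label{se:sets}

No digraph is involved in this section. Throughout it we assume that
\[
1/n\ll1/q\ll\theta\ll\eps\ll\alpha\le1/100
\]
and put $s=\lfloor n/q\rfloor$. We fix an $n$-element set $V$, partitioned into $q$ \emph{cells} whose sizes differ by at most one. We are given integers $r,m,k$ and $n_1,\dots,n_m\in[2,n]$ such that
\begin{equation}\label{eq:data}
r\ge\alpha n,\qquad \alpha n\le m\le n/\alpha+1,\qquad 0\le k\le m,\qquad \sum_{i\in[m]}n_i=rn+k,
\end{equation}
and $n_i\ge\alpha n$ for all $i<m$. We say that $m$ is \emph{short} if $n_m<\alpha n$. Later, $n_i$ will be the number of vertices on the $i$th path. Let $\mu_i=1-n_i/n$.

Let $F\subseteq[m-1]$ consist of the $\lceil\theta n\rceil$ indices with the smallest values of $n_i$. From $[m-1]\setminus F$, choose a maximal collection of disjoint \emph{groups} $I_1,\dots,I_N$ of size $s$ such that within each group the values $n_i$ differ by at most $\theta n$. Let $R\subseteq[m]$ be the set of ungrouped indices. Then $|R|\le|F|+1+(1/\theta+1)s$, and so
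\begin{equation}\label{eq:groups}
|R|\le2\theta n,\qquad \alpha n/2\le Ns\le m,\qquad \alpha q/2\le N\le2q/\alpha .
\end{equation}
For $g\in[N]$ put
\[
w_g=\min\Big\{1,\ \theta+\max_{i\in I_g}n_i/n\Big\}\qquad\text{and}\qquad a_g=w_g-\eps .
\]
Thus $a_g\ge\alpha/2$, and $0\le w_g-n_i/n\le2\theta$ for $i\in I_g$. By \eqref{eq:data} and \eqref{eq:groups}, the sum $a:=\sum_ga_g$ satisfies
\begin{equation}\label{eq:sa}
sa=r\pm2\eps n/\alpha .
\end{equation}

We first solve our problem fractionally. In part (v) below, $z(i,v)$ is the extent to which the $i$th path omits $v$.

\begin{lemma}\label{lem:template}
For each $g\in[N]$ there are disjoint sets $A_g,B_g\subseteq V$, each a union of cells, such that the following hold with $\gamma=q^{-1/3}$.
\begin{enumerate}
\item We have $|A_g|=(a_g\pm\gamma)n$ and $|B_g|=(\eps\pm\gamma)n$, and $|A_g\cap A_h\cap A_j|\ge\alpha^4n$ for all $g,h,j\in[N]$.
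\item Each vertex lies in at least $\alpha N/4$ of the $A_g$, and in between $\eps N/2$ and $2\eps N$ of the $B_g$.
\item If $u$ and $v$ lie in different cells, then at most $2\eps^2N$ of the $B_g$ contain both, and $\sum_{g:\,u,v\in A_g}1/a_g=(1\pm\eps)a$.
\item For all $X\subseteq V$ and $t_1,\dots,t_N\in[0,1]$,
\[
\sum_gt_g|X\cap B_g|\ge\eps|X|\sum_gt_g-\theta nN,
\]
and the same holds with $A_g$ in place of $B_g$.
\item There is a function $z\colon[m]\times V\to[0,1]$ with
\[
\sum_vz(i,v)=\mu_in,\qquad \sum_iz(i,v)=\sum_i\mu_i,\qquad z(m,v)=\mu_m
\]
for all $i$ and $v$. Moreover, for $i\in I_g$ the function $z(i,\cdot)$ is $0$ on $A_g$, at most $1/2$ on $B_g$, and $1$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For each cell and each $g$, independently choose a uniform random number $\xi\in[0,1]$. Put the cell in $A_g$ if $\xi\le a_g$, and in $B_g$ if $a_g<\xi\le w_g$. Parts (i)--(iii) consist of polynomially many (in $q$) conditions, and by Hoeffding's inequality each fails with probability at most $\exp(-q^{1/4})$. In (iv), by linearity it is enough to consider the case in which $X$ is a union of cells and every $t_g$ is $0$ or $1$. There are $2^{q+N}$ such choices, and each inequality fails with probability at most $2\exp(-\theta^2qN/2)$. So (i)--(iv) hold with probability at least $3/4$.

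Let $\mu$ be the largest value of $\mu_i$ among the grouped indices. For $i\in I_g$, define $z^*(i,\cdot)$ to be $0$ on $A_g$, $(w_g-n_i/n)/\eps$ on $B_g$, and $1$ outside $A_g\cup B_g$. Then $z^*(i,v)$ has mean $\mu_i$. If $w_g=1$, then $A_g\cup B_g=V$ and $z^*(i,v)\le\mu_i/\eps$. If $w_g<1$, then $\mu_i>\theta$ and $z^*(i,v)\le1$. In both cases $0\le z^*(i,v)\le\mu/\theta$. The contributions of different groups are independent, so by Hoeffding's inequality and a union bound over the cells, with probability at least $3/4$ we have
\begin{equation}\label{eq:zstar}
\Big|\sum_{i\notin R}\big(z^*(i,v)-\mu_i\big)\Big|\le\gamma Ns\mu/\theta\qquad\text{for all }v\in V.
\end{equation}
Fix an outcome satisfying (i)--(iv) and \eqref{eq:zstar}.

For $i\in I_g$ we have
\begin{equation}\label{eq:gap}
0\le|A_g|+|B_g|-n_i\le3\theta n .
\end{equation}
Let $z(i,\cdot)$ agree with $z^*(i,\cdot)$ outside $B_g$, and equal $(|A_g|+|B_g|-n_i)/|B_g|\le1/2$ on $B_g$. Then $\sum_vz(i,v)=\mu_in$. By (i), the difference $|z(i,v)-z^*(i,v)|$ is at most $2\gamma\mu_i/\eps^2$ if $w_g=1$, and at most $6\gamma/\eps\le6\gamma\mu_i/(\eps\theta)$ if $w_g<1$. Both bounds are at most $\gamma\mu/\theta^2$. Hence $E(v):=\sum_{i\notin R}(z(i,v)-\mu_i)$ satisfies
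\[
\sum_vE(v)=0\qquad\text{and}\qquad |E(v)|\le2\gamma m\mu/\theta^2\le\alpha\mu|F| .
\]
Finally, put $z(i,v)=\mu_i-E(v)/|F|$ for $i\in F$, and $z(i,v)=\mu_i$ for $i\in R\setminus F$. For $i\in F$ we have $\mu\le\mu_i\le1-\alpha$, so these values lie in $[0,1]$. This proves (v).
\end{proof}

We now pass from fractions to sets.

\begin{lemma}\label{lem:sets}
Let $A_g$ and $B_g$ be as in Lemma~\ref{lem:template}. There are sets $V_1,\dots,V_m\subseteq V$ with $|V_i|=n_i$ such that the following hold, where $c(v)$ is the number of $i$ with $v\in V_i$.
\begin{enumerate}
\item We have $r\le c(v)\le r+1/\alpha+3$ for all $v$, and the sum of $c(v)-r$ over each cell is at least $k/q-3q/\alpha$.
\item For $i\in I_g$ we have $A_g\subseteq V_i\subseteq A_g\cup B_g$ and $|B_g\setminus V_i|\le3\theta n$. Each $v\in B_g$ lies in $V_i$ for at least $s/3$ indices $i\in I_g$.
\item If $m$ is short and $k<m/2$, then $V_m$ contains at least $\min\{k,2\}$ vertices $v$ with $c(v)>r$.
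\item If $k\ge m/2$, then there are $2|R|$ distinct vertices $x_i,y_i\in V_i$, for $i\in R$, with $c(x_i),c(y_i)>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ is short, let $M=[m-1]$ and $k'=k-n_m$. Otherwise let $M=[m]$ and $k'=k$. Then $\sum_{i\in M}(1-z(i,v))=r+k'/n$ for every $v$. Apply Theorem~\ref{thm:flows}(iii) to $1-z$ on $M\times V$. The first laminar family consists of the sets $\{i\}\times V$. The second consists of the sets $I_g\times\{v\}$, $M\times\{v\}$ and $M\times C$, where $C$ is a cell. For $i\in M$, let $V_i$ be the set of $v$ for which the entry $(i,v)$ is rounded to $1$.

Then $|V_i|=n_i$. By \eqref{eq:gap}, part (ii) holds, even with $s/2-1$ in place of $s/3$. The number of sets containing $v$ is so far a rounding of $r+k'/n$, and the sum over any cell of its difference from $r$ is $k'/q\pm2/\alpha$. If $m$ is not short, this proves (i).

Suppose that $m$ is short. Every vertex lies in at least $r-1$ of the sets chosen so far. Exactly $\max\{n_m-k,0\}$ vertices lie in only $r-1$ of them, and at most $n_m/q+2/\alpha$ of these are in any one cell. Extend them to a set $V_m$ of size $n_m$ that has at most $n_m/q+2/\alpha$ vertices in each cell. Then $V_m$ has at least $n_m/q-2q/\alpha$ vertices in each cell, which gives (i). Moreover, $\min\{k,n_m\}$ vertices of $V_m$ satisfy $c(v)>r$, which gives (iii).

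It remains to arrange (iv), so let $k\ge m/2$. By (i), each cell contains at least $\alpha^2n/(6q)$ vertices with $c(v)>r$. Choose distinct $x_i,y_i\in V_i$ greedily for $i\in R$, starting with $i=m$ and taking at most $\alpha^2n/(7q)$ vertices from any cell. This is possible because, by \eqref{eq:groups}, the cells from which no further vertex may be taken cover at most $64\theta n/\alpha^2<\alpha n/2$ vertices.

Suppose that some chosen vertex $v$ has $c(v)=r$. Take an unchosen vertex $u$ in the same cell with $c(u)>r$. Some $V_i$ contains $u$ but not $v$, and we replace $u$ by $v$ in this set. If $i\in I_g$, then the cell of $u$ and $v$ must be contained in $B_g$. The replacement preserves (i), removes no chosen vertex from any set, and does not decrease the number of vertices in the cell with $c>r$. We can therefore repeat it until (iv) holds. Each vertex plays the role of $u$ at most $2/\alpha$ times, so (ii) still holds.
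\end{proof}

\section{The final decomposition}\label{se:final}

\subsection{Lists with at most one short entry}
All our results will be derived from the following theorem.

\begin{theorem}\label{thm:long}
Let $1/n\ll\alpha$ and let $D$ be an $\alpha$-expanding almost $r$-regular digraph on $n$ vertices. Let $\ell_1,\dots,\ell_m$ be an admissible list with $m\ge\ex(D)$ and $\ell_i\ge\alpha n$ for all $i<m$. If $m=\ex(D)$, suppose also that $\ell_m\ge\alpha n$. Then the list is realisable.
\end{theorem}

\begin{proof}
We may assume that $\alpha\le1/100$. Choose constants with
\[
1/n\ll1/q\ll\theta\ll\eps\ll\kappa\ll\alpha .
\]
Put $n_i=\ell_i+1$ and $k=m-\ex(D)$. Since $\delta^0(D)\ge\alpha n$ and $e(D)=rn-\ex(D)$, the conditions \eqref{eq:data} hold. If $m$ is short, then $k\ge1$. Apply Lemmas~\ref{lem:template} and~\ref{lem:sets} to an abstract $n$-element set $V$, and keep the notation of Section~\ref{se:sets}. For $i\in I_g$ let $W_i=V_i\cap B_g$. The set $W_i$ will carry the initial segment of the $i$th path.

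\medskip\noindent
\textbf{Placing the sets in $D$.}
Let $\mathcal F$ be given by Lemma~\ref{lem:inherit} with $\eta=\eps$. Add to it all in- and outneighbourhoods, the set of positive vertices and the set of negative vertices. Let $\mathcal U$ consist of the cells and all the sets $V_i$, $W_i$ and $A_g\cap A_h$, including those with $g=h$. Identify $V$ with $V(D)$ by a uniformly random bijection. By Hoeffding's inequality we can fix a bijection for which
\begin{equation}\label{eq:random}
|U\cap F'|=|U||F'|/n\pm n^{2/3}\qquad\text{for all }U\in\mathcal U\text{ and }F'\in\mathcal F.
\end{equation}
Then $D[U]$ is $\kappa$-expanding for every $U\in\mathcal U$ with $|U|\ge n^{3/4}$.

For $v\in V$, define
\[
\sigma(v)=c(v)-d^-_D(v)\qquad\text{and}\qquad\varphi(v)=c(v)-d^+_D(v).
\]
These will be the numbers of paths that start and end at $v$. Both functions take values in $[0,2/\alpha]$ and sum to $m$. We have $\sigma(v)\ge1$ if $v$ is positive or $c(v)>r$, and $\varphi(v)\ge1$ if $v$ is negative or $c(v)>r$.

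Next we choose distinct vertices $x_i,y_i\in V_i$ for $i\in R$, with $\sigma(x_i),\varphi(y_i)\ge1$, together with a path $P_m$ from $x_m$ to $y_m$ with vertex set $V_m$. Suppose first that $n_m\ge n^{3/4}$. If $k\ge m/2$, we take the vertices from Lemma~\ref{lem:sets}(iv). Otherwise $\ex(D)>m/2\ge\alpha n/2$. In this case, if $m$ is short, we use Lemma~\ref{lem:sets}(iii) to choose $y_m$, and also $x_m$ unless $k=1$. We choose all the other $x_i$ to be positive and all the other $y_i$ to be negative, which is possible by \eqref{eq:groups} and \eqref{eq:random}. Corollary~\ref{cor:ham}(i) then gives $P_m$.

Suppose instead that $n_m<n^{3/4}$. Greedily find a path $P_m$ on $n_m$ vertices, starting at a positive vertex if $\ex(D)>0$. By Lemma~\ref{lem:sets}(iii) and (iv), we can choose $y_m$, and also $x_m$ unless $k=1$, to be elements of $V_m$ with $c>r$. Alter the bijection in at most $2n_m$ places so that $V_m$ becomes $V(P_m)$, with $y_m$ as its last vertex and, unless $k=1$, with $x_m$ as its first. If $k=1$, then $\ex(D)=m-1>0$, and we let $x_m$ be the first vertex of $P_m$, which is positive. Now \eqref{eq:random} holds with error $3n^{3/4}$. Every $U\in\mathcal U$ other than $V_m$ has size linear in $n$, so it still induces a $\kappa$-expanding digraph. We choose the remaining $x_i$ and $y_i$ as before.

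In both cases, Lemma~\ref{lem:sets}(i) and \eqref{eq:random} show that each cell $C$ satisfies
\begin{equation}\label{eq:cells}
\sigma(C),\ \varphi(C)\ge\frac{k+\ex(D)}{q}-4n^{3/4}\ge\frac{m}{2q}.
\end{equation}
Obtain $\sigma'$ from $\sigma$ by subtracting one at each $x_i$ with $i\in R$. Obtain $\varphi'$ from $\varphi$ in the same way, using the $y_i$. Both $\sigma'$ and $\varphi'$ are non-negative and sum to $Ns$.

\begin{claim}\label{cl:ends}
There are vertices $x_i\in W_i$ for $i\notin R$ such that each $v$ is chosen exactly $\sigma'(v)$ times. There are also sets $T_g\subseteq A_g$ of size $s$ such that each $v$ lies in exactly $\varphi'(v)$ of them.
\end{claim}

\begin{proof}[Proof of claim]
We apply Lemma~\ref{lem:assign} twice, with $\delta=\eps^2$ and $T=Ns$. In the first application, $J=[m]\setminus R$, the neighbourhood of $i$ is $W_i$, and $(t,j)=(\sigma',1)$. In the second, $J=[N]$, the neighbourhood of $g$ is $A_g$, and $(t,j)=(\varphi',s)$. We check the hypotheses for both at once.

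By Lemma~\ref{lem:template}(ii) and Lemma~\ref{lem:sets}(ii), each vertex has at least $\eps|J|/6$ neighbours, which gives (i).

The neighbourhood of an element of $J$ contains all but at most $3\theta n$ vertices of some union of at least $\eps q/2$ cells. By \eqref{eq:cells}, the sum of $t$ over it is at least $\eps m/4-2\theta n-6\theta n/\alpha\ge\eps m/5$. So if $t(X)\ge(1-\eps^2)T$, then this neighbourhood meets $X$ in at least $(\eps m/6)(\alpha/2)\ge s$ vertices. This gives (ii).

Finally, suppose that $t(X)\ge\eps^2T$ and $|Y|\ge\eps^2|J|$. Then $|X|\ge\eps^2\alpha^2n/4$. Apply Lemma~\ref{lem:template}(iv), with $t_g=|Y\cap I_g|/s$ in the first application and $t_g=1_Y(g)$ in the second. Together with Lemma~\ref{lem:sets}(ii), it shows that the number of edges between $X$ and $Y$ is at least
\[
\eps|X||Y|-4\theta n|J|\ge\eps^6n|J|\ge s|J|\ge T .\qedhere
\]
\end{proof}

\medskip\noindent
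\textbf{Initial segments and ungrouped paths.}
Consider the edges of $D-E(P_m)$ whose ends lie in different cells and in a common set $B_g$. Independently assign each of them to a uniformly random $g$ for which $B_g$ contains both ends. Let $D_g$ be the digraph on $B_g$ formed by the edges assigned to $g$.

Let $i\in I_g$. Deleting $E(P_m)$ and the edges inside cells from $D[W_i]$ leaves a $\kappa/2$-expanding digraph, by Proposition~\ref{pr:basic}(ii). By Lemma~\ref{lem:template}(iii), each of its edges is assigned to $g$ with probability at least $1/(2\eps^2N)$. So by Proposition~\ref{pr:basic}(iii) we may assume that every $D_g[W_i]$ with $i\in I_g$ is $\kappa'$-expanding, where $\kappa'=\kappa/(16\eps^2N)$. Since $|W_i|\ge\eps n/2$, $Ns\le2n/\alpha$ and $\eps\ll\kappa$, we have $\kappa'|W_i|\ge2s$. Thus $D_g[W_i]$ remains $\kappa'/2$-expanding after the edges of any $s$ paths are deleted. By Corollary~\ref{cor:ham}(i), we can greedily find edge-disjoint paths $Q_i$ for $i\notin R$, where $Q_i$ starts at $x_i$, has vertex set $W_i$ and avoids $E(P_m)$.

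We do two more things greedily, always using new edges. First, for each $i\in R\setminus\{m\}$ we find a path $P_i$ from $x_i$ to $y_i$ with vertex set $V_i$. Second, for each $g$ and each $i\in I_g$ we extend $Q_i$ by one edge to a vertex of $A_g$, choosing different vertices for different $i\in I_g$. Let $S_g\subseteq A_g$ be the set of these $s$ new endvertices. By Lemma~\ref{lem:template}(ii), a vertex lies in at most $2\eps Ns$ of the sets $W_i$. So at every stage the used edges form a digraph with maximum in- and outdegree at most
\begin{equation}\label{eq:used}
2\eps Ns+|R|+N\le4\eps n/\alpha .
\end{equation}
Hence each $P_i$ exists by Proposition~\ref{pr:basic}(ii) and Corollary~\ref{cor:ham}(i). The extensions exist because, by \eqref{eq:random}, every vertex has at least $\alpha^2n/4>4\eps n/\alpha+s$ outneighbours in $A_g$.

\medskip\noindent
\textbf{Splitting the remainder.}
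Let $G$ be the digraph formed by the unused edges, and let $N(v)$ be the number of sets $A_g$ containing $v$. Exactly $c(v)-sN(v)$ of the sets $W_i$ with $i\notin R$ and $V_i$ with $i\in R$ contain $v$. Each corresponding path uses one edge leaving $v$, unless $i\in R$ and $v=y_i$. Each also uses one edge entering $v$, unless $v=x_i$. The only other used edges at $v$ are the final edges of the paths $Q_i$ that end at $v$. Therefore
\begin{align*}
d_G^+(v)&=d_D^+(v)-\big(c(v)-sN(v)\big)+\varphi(v)-\varphi'(v)=sN(v)-\sum_g1_{T_g}(v),\\
d_G^-(v)&=d_D^-(v)-\big(c(v)-sN(v)\big)+\sigma(v)-\sum_g1_{S_g}(v)=sN(v)-\sum_g1_{S_g}(v).
\end{align*}
For $v\in A_g$ put $d_g^+(v)=s-1_{T_g}(v)$ and $d_g^-(v)=s-1_{S_g}(v)$, and for $v\notin A_g$ put $d_g^\pm(v)=0$. These numbers satisfy condition (ii) of Lemma~\ref{lem:split}.

\begin{claim}\label{cl:split}
The remaining hypotheses of Lemma~\ref{lem:split} hold, with $\kappa/2$ and $\eps^{1/3}$ in the roles of $\kappa$ and $\delta$.
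\end{claim}

\begin{proof}[Proof of claim]
The conditions on the sets $A_g$ follow from Lemma~\ref{lem:template}(i) and (ii). Each $G[A_g\cap A_h]$ is $\kappa/2$-expanding by \eqref{eq:used} and Proposition~\ref{pr:basic}(ii).

For an edge $e$ of $G$, let $Z_e$ be the sum of $1/a_g$ over all $g$ such that $A_g$ contains both ends of $e$. For these $g$ put $p(e,g)=1/(a_gZ_e)$, and otherwise put $p(e,g)=0$. By Lemma~\ref{lem:template}(iii), $Z_e=(1\pm\eps)a$ if the ends of $e$ lie in different cells. Since each $A_g$ is a union of cells, it follows that $Z_e\ge(1-\eps)a$ for all $e$. Also $Z_e\le2N/\alpha$, so every non-zero $p(e,g)$ is at least $\alpha/(2N)$. This gives condition (i).

Let $v\in A_g$. By \eqref{eq:random}, \eqref{eq:used} and Lemma~\ref{lem:template}(i), $v$ has $a_gr\pm5\eps n/\alpha$ outneighbours in $G[A_g]$. At most $2n/q$ of them lie in the cell of $v$. By \eqref{eq:sa}, the sum of $p(e,g)$ over the edges leaving $v$ is therefore
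\[
\frac{a_gr\pm6\eps n/\alpha}{(1\pm\eps)\,a_g\,a}=(1\pm\sqrt\eps\,)s=d_g^+(v)\pm\eps^{1/3}n/N ,
\]
where the last step uses $s\le2n/(\alpha N)$. The same calculation applies to the edges entering $v$. This gives condition (iii).
\end{proof}

By Lemma~\ref{lem:split}, $G$ decomposes into digraphs $G_g$ on $A_g$ with degrees $d_g^\pm$, each of which is $\kappa^2/(32N)$-expanding. By Corollary~\ref{cor:ham}(ii), $G_g$ decomposes into $s$ Hamilton paths, one starting at each vertex of $S_g$. For $i\in I_g$, let $P_i$ be $Q_i$ followed by the Hamilton path of $G_g$ that starts where $Q_i$ ends. As $W_i$ and $A_g$ are disjoint, $P_i$ is a path with vertex set $W_i\cup A_g=V_i$. Thus $P_1,\dots,P_m$ decompose $D$, and $P_i$ has length $n_i-1=\ell_i$ for every $i$.
\end{proof}

\subsection{Lists with many short entries}

\begin{corollary}\label{cor:all}
Let $1/n\ll\alpha$. Every $\alpha$-expanding almost $r$-regular digraph $D$ on $n$ vertices with $\ex(D)\le r$ is arbitrarily decomposable.
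\end{corollary}

\begin{proof}
We may assume that $\alpha\le1/3$. Take an admissible list. If two entries have sum at most $n-1$, replace them by their sum. The new list is admissible, and a realisation of it yields a realisation of the old list when one path is cut in two. So we may assume that all entries except the last are at least $n/2$. The number $m$ of entries satisfies
\[
m(n-1)\ge e(D)=rn-\ex(D)\ge r(n-1).
\]
Hence $m\ge r\ge\ex(D)$, and $m=\ex(D)$ is possible only if every entry equals $n-1$. Now Theorem~\ref{thm:long} applies.
\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta^0(D)\ge r-1\ge2\tau n$, Proposition~\ref{pr:basic} shows that $D$ is $\nu^2$-expanding. Part (i) follows from Corollary~\ref{cor:all}. The condition in (ii) is necessary, as noted in the introduction. It is sufficient by Theorem~\ref{thm:long}, applied with $\min\{\nu^2,\beta\}$ in the role of $\alpha$.
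\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
Such a tournament on $n$ vertices is almost $r$-regular with $r=\lfloor n/2\rfloor$. Its excess is $0$ if $n$ is odd and $r$ if $n$ is even. Apply Lemma~\ref{lem:38} and Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The digraph in (i) is $\eps/2$-expanding by \eqref{eq:small}, and its excess is at most $n/2\le r$. So (i) follows from Corollary~\ref{cor:all}. The oriented graph in (iii) is almost $(d+1)/2$-regular, with $dn/2$ edges and excess $n/2$. So (iii) follows from Lemma~\ref{lem:38} and Theorem~\ref{thm:main}(ii).

For (ii), it suffices by Corollary~\ref{cor:all} to find a regular $\eps/16$-expanding orientation. Replacing each edge by two opposite edges gives an $\eps$-expanding digraph, by \eqref{eq:small}. Now orient the edges independently and uniformly at random. Each degree and each $e(X,Y)$ is a sum of independent indicator variables, so the proof of Proposition~\ref{pr:basic}(iii) applies with $p=1/2$. We obtain an $\eps/8$-expanding orientation $D$ in which the integers $b(v)=(d^+(v)-d^-(v))/2$ all have absolute value at most $n^{2/3}$. Keeping each edge of $D$ with probability $\eps/100$, we obtain an $\eps^2/3200$-expanding spanning subdigraph $H$ with $\Delta^0(H)\le\eps n/16$. For every vertex set $X$, with complement $\overline X$,
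\[
e_H(X,\overline X)\ge n^{2/3}\min\{|X|,|\overline X|\}\ge b(X).
\]
By Theorem~\ref{thm:flows}(i), some $H'\subseteq H$ satisfies $d^+_{H'}(v)-d^-_{H'}(v)=b(v)$ for all $v$. Reversing the edges of $H'$ makes $D$ regular, and the result is $\eps/16$-expanding by Proposition~\ref{pr:basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The case $\lambda=1$ is contained in Corollary~\ref{cor:degree}(i), and this determines $n_0$. For general $\lambda$, cut an admissible list into $\lambda$ consecutive blocks, each of sum $n(n-1)$, splitting an entry into two parts where a cut falls inside it. Each block is admissible for $K_n^*$ and has at least two entries. Realise the $j$th block in the $j$th copy of $K_n^*$.

We now treat $j=1,\dots,\lambda-1$ in turn. Suppose that an entry was split between blocks $j$ and $j+1$, and let $P$ and $P'$ be the two corresponding paths. Their lengths sum to at most $n-1$. So we can permute the vertices of the $(j+1)$st copy so that $P'$ starts at the last vertex of $P$ and is otherwise disjoint from $P$. Joining $P$ and $P'$ restores the split entry. At the end we have a realisation of the original list.
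\end{proof}

\section{Conclusion}

We have proved Conjecture~\ref{conj:MS} for all but finitely many values of $n$. We have not settled the remaining values, and since the proof depends on Theorem~\ref{thm:KO} we have not computed $n_0$. A proof of Theorem~\ref{thm:tournament} for all even orders would imply Kelly's conjecture in full.

It would also be interesting to remove the expansion hypothesis when the paths are shorter. For example, if $r$ is large, does every connected $r$-regular digraph realise every admissible list whose entries are at most $r$? Theorem~\ref{thm:complete} answers this for the digraph with the fewest vertices.

\end{document}
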